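\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\title{\Large\bf Moduli of bifurcations in planar Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bifurcations of planar Filippov systems admit no finite classification up to topological equivalence, already in codimension one. We find an open set of one-parameter families, regular at infinity, whose bifurcation values have positive measure although none of the catalogued degeneracies occurs. Each of these families has infinitely many independent moduli. Infinitely many moduli also occur for two-parameter families on a bounded disc, and for the $\mathbb Z_2$-symmetric grazing-sliding bifurcation of a figure eight loop with an open set of surroundings. The obstruction is local as well. A tangent point of codimension three unfolds into a continuum of phase portraits, and at a tangent point of codimension five a ratio of Taylor coefficients is a topological invariant of every generic unfolding.
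\end{abstract}

\section{Introduction}

Many processes change their law of motion when the state reaches a threshold. Relay controllers, oscillators with dry friction and harvested populations are standard examples \cite{MD,KRG}. In the plane they are modelled by a {\it Filippov system}
\begin{equation}\label{sys}
Z(x,y)=\begin{cases}
Z^+(x,y)=(f^+,g^+)&\text{in }\Sigma^+=\{y>0\},\\
Z^-(x,y)=(f^-,g^-)&\text{in }\Sigma^-=\{y<0\},
\end{cases}
\end{equation}
whose orbits may cross the line $\Sigma=\{y=0\}$ or slide along it \cite{F}.

A central aim of the theory is to list the bifurcations of (\ref{sys}) by codimension and to give a diagram for each. Kuznetsov, Rinaldi and Gragnani \cite{KRG} defined bifurcations through topological equivalence and gave a catalogue in codimension one, to which further cases were added in \cite{HHJS}. Guardia, Seara and Teixeira \cite{GST} studied singular points of codimension one and two. Diagrams for loops through tangent points appear in \cite{NTZ,LC,AGN}, and tangencies of high order are treated in \cite{FC,CFL2}. Recently Chen, Fang and Li \cite{CFL} found the two-parameter diagram near a $\mathbb Z_2$-symmetric figure eight loop formed by two grazing cycles. Their stated goal is to identify all bifurcation scenarios, and they work in the plane because chaos stands in the way in higher dimensions.

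Whether such a program can be completed is a question about moduli. For smooth vector fields on the sphere, generic one-parameter families meet only the degeneracies listed by Sotomayor \cite{S}; see \cite{GIS} for their structural stability in the case of a parabolic cycle. Ilyashenko, Kudryashov and Schurov \cite{IKS} discovered that this rigidity of the list fails with more parameters. They found numerical invariants in open sets of three-parameter families, and functional invariants in six-parameter families; see also \cite{GK}. Their examples are not local: they involve a polycycle and separatrices that wind onto it.

In this paper we show that for Filippov systems the program fails much earlier. There are three main contributions. First, infinitely many moduli occur in an open set of one-parameter families on the compactified plane, and of two-parameter families on a disc. In the former the bifurcation values have positive measure, and none of them belongs to the catalogue of \cite{KRG}. Second, the bifurcation of \cite{CFL} has infinitely many moduli for an open set of ambient systems. Third, moduli occur in the unfolding of a single tangent point, with no hypothesis on the rest of the system.

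The mechanism is that a sliding point is the end of two orbits, one in each zone, and an equivalence must respect this pairing. It therefore preserves the broken curves obtained by following orbits without regard to the direction of time. These curves are not new. They are the polytrajectories of \cite[\S18]{F}, and they enter Kozlova's criterion for structural stability \cite{K}. Pairs of involutions have long been used at two-folds \cite{T}, the circle map generated by two families of chords goes back to John \cite{J}, and we borrow the word labyrinth from Rosenberg's work on recurrent foliations of the disc \cite{R}. What we add, to our knowledge for the first time, is the use of this recurrence and of the pseudo-equilibria to construct invariants of generic families. The invariants concern topological equivalence. They do not indicate complicated motion in forward time.

Section 2 fixes the notions and Section 3 states the results. Section 4 contains preliminary lemmas. The global theorems are proved in Section 5 and the local one in Section 6. Section 7 gives an example with a figure eight loop.

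\section{Notions}

All vector fields and families are $C^\infty$ and carry the $C^\infty$ topology. The phase space is a closed disc centered at the origin $O$, or the sphere $S^2=\mathbb R^2\cup\{\infty\}$. On $S^2$ we require $Z^\pm$ to be smooth at $\infty$, and $\Sigma=\mathbb R\cup\{\infty\}$ is a circle. A system is {\it $\mathbb Z_2$-symmetric} if $Z^-(x,y)=-Z^+(-x,-y)$.

A point of $\Sigma$ is {\it crossing} if $g^+g^->0$ and {\it sliding} if $g^+g^-<0$. A sliding segment is {\it stable} if $g^+<0<g^-$ on it, and {\it unstable} otherwise. The motion on it is given by the convex combination of $Z^+$ and $Z^-$ that is tangent to $\Sigma$. Its equilibria, the {\it pseudo-equilibria}, are the zeros of
\[
\Delta=f^+/g^+-f^-/g^-,
\]
and they are {\it hyperbolic} if the zero is simple.

A {\it fold} of $Z^\pm$ is a point of quadratic tangency with $\Sigma$. It is {\it visible} if the tangent orbit lies locally in the closure of $\Sigma^\pm$, and {\it invisible} otherwise. It is a {\it regular-fold} if the other field is transverse there. An {\it arc} of $Z^\pm$ is a maximal piece of an orbit of $Z^\pm$ contained in $\Sigma^\pm$. A transverse point of $Z^\pm$ carries one end of an arc, a visible fold carries two, and an invisible fold carries none.

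Two systems are {\it equivalent} if a homeomorphism preserves $\Sigma$ and sends the arcs, sliding orbits and pseudo-equilibria of one onto those of the other, preserving the direction of time. This is the topological equivalence of \cite{KRG}, called $\Sigma$-equivalence in \cite{GST}. A homeomorphism of $\mathbb R^2$ extends to $S^2$, and our results on $S^2$ hold also for equivalence of the restrictions to $\mathbb R^2$. A parameter is a {\it bifurcation value} if arbitrarily close parameters give systems not equivalent to the given one.

Two families $Z_p$ and $\widetilde Z_p$ are {\it equivalent} if there is a homeomorphism $\tau$ of the parameter sets such that $Z_p$ is equivalent to $\widetilde Z_{\tau(p)}$ for each $p$. We do not ask the equivalences to be continuous in $p$. For germs at $p=0$, the map $\tau$ is a local homeomorphism fixing $0$. For unfoldings of the point $O$, the equivalences are defined between small neighborhoods of $O$ that contain a disc independent of $p$.

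Two families are {\it separated} if some member of one is not equivalent to any member of the other. Two germs are separated if such members exist at parameters arbitrarily close to $0$. Separated families or germs are not equivalent. We say that a family or germ $Z$ has {\it infinitely many moduli} if every neighborhood of $Z$ contains a continuous deformation
\[
Z^t,\qquad t\in[0,1]^{\mathbb N},\qquad Z^0=Z,
\]
whose members are pairwise separated. In particular, $Z$ is then not structurally stable.

\section{Main results}

We begin in codimension one. Consider the $\mathbb Z_2$-symmetric family on $S^2$ given by
\begin{equation}\label{quad}
Z^+=\big(2(x-\mu)(y+1),\ (y+1)^2-(x-\mu)^2\big),\qquad \mu\in[1/5,2/5].
\end{equation}

\begin{thm}\label{A}
The members of $(\ref{quad})$ are pairwise non-equivalent. Moreover, every one-parameter family $Z$ on $S^2$ that is sufficiently close to $(\ref{quad})$, symmetric or not, has the following properties.
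\begin{itemize}
\item[\rm(1)] No $Z_\mu$ has an equilibrium or a periodic orbit. Its tangent points are four invisible regular-folds, and its pseudo-equilibria are two hyperbolic pseudo-nodes. No arc joins two of these six points.
\item[\rm(2)] The bifurcation values form a set of positive Lebesgue measure, and the family contains a continuum of pairwise non-equivalent systems.
\item[\rm(3)] The family has infinitely many moduli.
\end{itemize}
\end{thm}

By (1), none of the bifurcations in (2) appears in \cite{KRG,HHJS}. The moduli in (3) are values of an invariant function $\Theta_Z$, defined in Section 4 on the irrational points of an interval. They do not come from the endpoints of the parameter interval, and the deformations have compact support in the plane.

Theorem \ref{A} uses the behavior at infinity. On a bounded domain, two parameters suffice.

\begin{thm}\label{B}
There is a nonempty open set of two-parameter families on a disc, each of which contains a continuum of pairwise non-equivalent systems and has infinitely many moduli.
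\end{thm}

Next we turn to the bifurcation of \cite{CFL}. Let $Z_0$ be a system on $S^2$ with the following properties.
\begin{description}
\item[(H1)] $Z_0^+$ has an anticlockwise, hyperbolic, stable limit cycle $\Gamma_0$ in $\overline{\Sigma^+}$ that meets $\Sigma$ only at $O$, which is a fold.
\item[(H2)] $Z_0$ is $\mathbb Z_2$-symmetric.
\item[(H3)] $Z_0^+$ has exactly one other tangent point, an invisible regular-fold. All arcs of $Z_0^+$ outside $\Gamma_0$ have both ends on $\Sigma$, and $Z_0$ has no crossing periodic orbit.
\item[(H4)] The sliding segment between the two invisible folds contains at least three pseudo-equilibria, all hyperbolic.
\end{description}
The first two hypotheses are those of \cite{CFL}, and they define a submanifold of codimension two among symmetric systems. The last two are open conditions on it. As in \cite{CFL}, a generic symmetric unfolding $Z_\beta$ can be parametrized by $\beta=(\beta_1,\beta_2)$ so that the visible fold of $Z^+$ is $(\beta_1,0)$ and the limit cycle of $Z^+$ passes through $(\beta_1,\beta_2)$. The cycle grazes $\Sigma$ exactly when $\beta_2=0$.

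\begin{thm}\label{C}
Assume {\bf(H1)}--{\bf(H4)}, and let $Z_\beta$ be any such unfolding. Every neighborhood of $\beta=0$ contains a continuum of pairwise non-equivalent systems on the half-line $\beta_2=0$, $\beta_1>0$. The germ of $Z_\beta$ at $0$ has infinitely many moduli, and the deformations can be chosen among symmetric unfoldings of the same $Z_0$.
\end{thm}

This half-line is the single case (2b) of \cite[Theorem 3.2]{CFL}. There is no conflict with that theorem, which describes a small neighborhood of the figure eight loop.

Finally we consider local bifurcations. Let $k,l$ be even. We call $O$ a {\it tangent point of type $(k,l)$} if $f^\pm(O)\ne0$ and the orbits of $Z^+$ and $Z^-$ through $O$ are, respectively,
\[
y=-A^+x^k+\cdots,\qquad y=A^-x^l+\cdots,\qquad A^\pm>0.
\]
Such a point has codimension $k+l-3$. An unfolding $Z_p$ with $p\in\mathbb R^{k+l-3}$ is {\it generic} if
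\[
(x,p)\mapsto\Big(\big(\partial_x^ig^+(x,0;p)\big)_{0\le i\le k-2},\ \big(\partial_x^jg^-(x,0;p)\big)_{0\le j\le l-2}\Big)
\]
is a local diffeomorphism at the origin.

\begin{thm}\label{D}
\begin{itemize}
\item[\rm(1)] Every generic three-parameter unfolding of a tangent point of type $(4,2)$ contains a continuum of pairwise non-equivalent local phase portraits in each neighborhood of $p=0$.
\item[\rm(2)] For tangent points of type $(4,4)$ with $f^+(O)f^-(O)<0$, the number
\[
\max\{A^+/A^-,\ A^-/A^+\}
\]
is a topological invariant of generic five-parameter unfoldings: equivalent germs have the same value of it.
\end{itemize}
\end{thm}

We do not know whether one parameter suffices in Theorem \ref{B}, or whether the codimensions in Theorem \ref{D} are the least possible.

\section{Preliminary lemmas}

For an orientation preserving circle homeomorphism $P$, let $\rho(P)\in[0,1/2]$ be the distance from its rotation number to the nearest integer. We use the following classical facts.

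\begin{lm}\label{circle}
\begin{itemize}
\item[\rm(1)] The number $\rho(P)$ is continuous in $P$ and is unchanged by conjugacy and by inversion.
\item[\rm(2)] If $\rho(P)$ is irrational, then $P$ has a unique invariant probability measure $\nu_P$, and it has no atoms. If $P_n\to P$ uniformly, each $\rho(P_n)$ is irrational, and intervals $I_n$ converge to $I$, then $\nu_{P_n}(I_n)\to\nu_P(I)$.
\item[\rm(3)] Suppose that $\rho(P)$ is irrational and that the circle is a finite union of closed intervals on each of which $P$ is a $C^2$ diffeomorphism. Then $\nu_P$ is positive on every nondegenerate interval.
\item[\rm(4)] Let $P_\mu$ be a smooth family of $C^\infty$ diffeomorphisms with $\partial_\mu P_\mu$ nowhere zero and nonconstant rotation number. Then the rotation number of a lift is monotone in $\mu$ and takes each irrational value at most once. It is irrational on a set of positive measure.
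\end{itemize}
\end{lm}

For (1), the uniqueness in (2) and the monotonicity in (4), see \cite[Chapter 11]{KH}. The convergence in (2) follows because every weak limit of $\nu_{P_n}$ is invariant under $P$. Statement (3) is Denjoy's theorem in the form of \cite[Chapter VI]{H79}. The last assertion of (4) is Herman's theorem \cite{H77}.

We say that $Z^\pm$ {\it folds} an interval $I\subset\Sigma$ if its arcs pair the points of $I$ by a decreasing involution whose fixed point is an invisible fold. A {\it labyrinth} is one of the following three configurations. In types II and III, either zone may be called the first, and $\Sigma$ may be oriented either way.

\medskip
\noindent{\bf Type I.} The phase space is $S^2$. Each $Z^\pm$ has two tangent points, each of them an invisible fold or a fold on a hyperbolic grazing cycle. The arcs pair all other points of $\Sigma$, and so define orientation reversing involutions $\sigma_\pm$ of $\Sigma$. Put $P=\sigma_-\sigma_+$.

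\medskip
\noindent{\bf Type II.} There are points $a<M<b$ such that the first field has a visible fold at $M$ and folds $[a,M]$ and $[M,b]$, by involutions $\sigma_1$ and $\sigma_2$. The second field folds $[a,b]$, by $\sigma_0$. Put
\begin{equation}\label{P}
P=\sigma_0\sigma_1\ \text{ on the domain of }\sigma_1,\qquad P=\sigma_0\sigma_2\ \text{ on the domain of }\sigma_2 .
\end{equation}
Then $P(M-)=b$, $P(M+)=a$ and $P(a)=P(b)=\sigma_0(M)$. Hence $P$ is an orientation preserving homeomorphism of $[a,b]$ with its ends identified.

\medskip
\noindent{\bf Type III.} There are points $a<M<N<b$ with the following properties. The first field has a visible fold at $M$, and folds $[a,M]$ by $\sigma_1$ and $[M,b]$ by $u$. The second has a visible fold at $N$, and folds $[a,N]$ by $\sigma_0$ and $[N,b]$ by $v$. The fixed point of $u$ is $N$, and the fixed point of $\sigma_0$ is less than $M$. Then $\sigma_2=uvu$ is a decreasing involution of $[M,N]$, and (\ref{P}) defines a homeomorphism of $[a,N]$ with its ends identified. The configuration determines which field is first and how $\Sigma$ is oriented.

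\medskip
In each family to which we apply these notions, a system has at most one labyrinth. The tangent points that occur in it are automatically folds, and in types II and III there are no others in $[a,b]$. For Theorem \ref{D} this holds because $g^+(\cdot,0)$ and $g^-(\cdot,0)$ have at most $k-1$ and $l-1$ small zeros, counted with multiplicity.

\begin{lm}\label{lab}
An equivalence between members of these families sends a labyrinth to one of the same type, and conjugates $P$ to the new circle map or to its inverse. If $\rho(P)$ is irrational, the equivalence preserves $\nu_P$, and $\nu_P$ is positive on every nondegenerate interval.
\end{lm}

\begin{proof}
An equivalence preserves or exchanges the two zones, and sends arcs to arcs. It therefore preserves the number of ends carried by each point on each side, and it intertwines all the involutions. This gives the conjugacy, and the measure is preserved by uniqueness. It remains to verify the hypothesis of Lemma \ref{circle}(3).

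The involutions are smooth where both ends of an arc are transverse. Near a fold, the Morse lemma gives a coordinate $s$ on $\Sigma$ in which a local first integral equals $-s^2$ up to a constant. At an invisible fold the involution is $s\mapsto-s$. At a fold on a grazing cycle, let $\pi$ be the return map of the cycle in terms of that first integral, with $\pi(0)=0$ and $\pi'(0)=\lambda>0$. On one side of the fold the involution is
\begin{equation}\label{graze}
s\mapsto-s\sqrt{\pi(-s^2)/(-s^2)}=-\sqrt\lambda\,s+O(s^3),
\end{equation}
and on the other side it is the inverse map. Both pieces are smooth diffeomorphisms up to $s=0$. This settles type I.

In types II and III, use on $[a,b]$ a coordinate $\xi$ that equals $\sqrt{x-a}$ near $a$ and a constant minus $\sqrt{b-x}$ near $b$. An involution that exchanges a visible fold with $a$ has the form $x'-a=s^2h(s^2)$, where $h$ is smooth and positive. Thus $\xi'=|s|\sqrt{h(s^2)}$ is a diffeomorphism on the relevant side of the fold. The same holds at $b$. An involution that exchanges $a$ and $b$ has the form $b-x'=(x-a)h(x)$ with $h>0$, and is again a diffeomorphism in $\xi$. So $P$ is a piecewise diffeomorphism.
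\end{proof}

We now define the invariant. Let $Z_p$ be a family, and let $C$ be the set of parameters at which it has a labyrinth of type I or II, with circle map $P_p$ depending continuously on $p\in C$. Suppose that the circle contains a sliding segment $E_p$ which is singled out by the topological type and varies continuously. Suppose also that $E_p$ is bounded by regular-folds and contains pseudo-equilibria, all hyperbolic.

When $\rho(P_p)$ is irrational, let $\theta(Z_p)$ be the least $\nu_{P_p}$-measure of a subinterval of $E_p$ that joins an endpoint to a pseudo-equilibrium. By Lemma \ref{lab}, equivalent systems have the same $\rho$ and $\theta$. Hence
\[
\Theta_Z(r)=\inf\{\theta(Z_p):p\in C,\ \rho(P_p)=r\},\qquad r\notin\mathbb Q,
\]
depends only on the set of topological types that occur in the family.

\begin{lm}\label{moduli}
Suppose that there are distinct irrational numbers $r_1,r_2,\dots$ such that the sets $C_j=\{p\in C:\rho(P_p)=r_j\}$ are nonempty and compact, and each is disjoint from the closure of the union of the others. Then $Z$ has infinitely many moduli. If $C_j\to\{0\}$, so does its germ at $0$. If $Z$ and $E_p$ are $\mathbb Z_2$-symmetric and $E_p$ contains at least three pseudo-equilibria, then the deformations can be chosen symmetric.
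\end{lm}

\begin{proof}
By Lemma \ref{circle}(2), $\Theta_Z(r_j)$ is attained at some $p_j\in C_j$, by a pseudo-equilibrium $e_j$ and an endpoint of $E_{p_j}$. Choose pairwise disjoint small neighborhoods $V_j$ of the points $p_j$, with $V_j\cap C_i=\emptyset$ for $i\neq j$. Choose functions $\chi_j\ge0$ supported in $V_j$ with $\chi_j(p_j)=1$.

Let $\omega_j(x,y)$ be a bump function that equals one near $e_j$. We take its support so small that, for $p\in V_j$, it meets $\Sigma$ only at sliding points and contains no pseudo-equilibrium other than the continuation of $e_j$. For small $s$ the map
\[
\Phi(x,y)=\big(x+s\,y\,\omega_j(x,y),\ y\big)
\]
is a diffeomorphism that preserves both zones and fixes $\Sigma$ pointwise. Replace $Z^+$ by $\Phi_*Z^+$. This changes neither the ends of any arc nor the values of $g^+$ on $\Sigma$. So $C$, $P_p$ and $E_p$ stay the same. On the other hand,
\begin{equation}\label{shear}
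\Delta\quad\text{is replaced by}\quad\Delta+s\,\omega_j .
\end{equation}
The simple zero that continues $e_j$ thus moves strictly monotonically with $s$. The other zeros do not move, and no new zero appears.

In the symmetric case we make the mirror change in $Z^-$. Here $e_j$ is the first or last of at least three pseudo-equilibria, so it is not fixed by the symmetry. The two changes can therefore be given disjoint supports.

Choose a map $i:\mathbb N\to\mathbb N$ that takes every value infinitely often. Define $Z^t$ by making the above change for $p\in V_j$ with
\[
s=\pm\varepsilon_j\,t_{i(j)}\,\chi_j(p).
\]
The sign is chosen so that $e_j$ moves toward the selected endpoint. If $\varepsilon_j>0$ decreases fast enough, then $Z^t$ is a smooth family, depends continuously on $t$, and lies in any prescribed neighborhood of $Z$.

The number $\Theta_{Z^t}(r_j)$ depends only on $\tau=t_{i(j)}$. It is the minimum of the measures of certain intervals, over $p\in C_j$. By Lemma \ref{lab}, each of these measures is constant or strictly monotone in $\tau$. The one selected at $p_j$ is minimal at $\tau=0$ and strictly decreasing. Consequently, at every $\tau$ the minimum is attained by a strictly decreasing function, and so $\Theta_{Z^t}(r_j)$ is strictly decreasing in $\tau$.

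Now let $t_n<t'_n$ for some $n$. For each of the infinitely many $j$ with $i(j)=n$, the member of $Z^{t'}$ that realizes $\Theta_{Z^{t'}}(r_j)$ is equivalent to no member of $Z^t$. Its parameter lies in $C_j$. This proves all the assertions.
\end{proof}

We call a function $W$ on an interval of $\Sigma$ a {\it profile} of $Z^\pm$ if the arcs under consideration join the two ends of the components of the sets $\{W<h\}$. Our models are the profiles
\[
w_M(X)=(X-M)^2(X^2-1),\qquad -1\le M\le1 .
\]
Since $w_M'=2(X-M)(2X^2-MX-1)$, the critical points of $w_M$ are
\[
m_1(M)\le M\le m_2(M),\qquad m_{1,2}(M)=\tfrac14\big(M\mp\sqrt{M^2+8}\big).
\]
For $|M|<1$, a field with this profile folds $[-1,M]$ and $[M,1]$. We shall use that the involution of a strictly unimodal function with equal end values depends continuously on the function and the interval.

\begin{lm}\label{models}
\begin{itemize}
\item[\rm(1)] For $0\le M<1$, the profiles $w_M$ and $X^2$ form a labyrinth of type II. Its map $P_M$ satisfies $\rho(P_0)=1/2$, and $\rho(P_M)\to0$ as $M\to1$.
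\item[\rm(2)] Put $N=m_2(M)$ and $n_1=m_1(N)$. There is $M_*\in(-1,1)$ such that $n_1<M$ exactly when $M>M_*$. For $M_*<M<1$, the profiles $w_M$ and $w_N$ form a labyrinth of type III. Its map $Q_M$ extends continuously to $[M_*,1]$, with $\rho(Q_{M_*})=1/2$ and $Q_1=\mathrm{id}$.
\end{itemize}
\end{lm}

\begin{proof}
If $\sigma_0(M)=M$, the map (\ref{P}) exchanges $a$ and $M$, and so $\rho=1/2$. This happens at $M=0$ in (1). As $M\to1$, the interval $[M,1]$ and its image shrink to points, and $\sigma_1$ tends to the involution $\sigma$ of the unimodal function $w_1$ on $[-1,1]$. Thus $P_M$ tends to $-\sigma$, which fixes $\pm1$. This proves (1).

We have $0<m_i'\le1/3$ on $[-1,1]$, so $M-n_1$ is strictly increasing. It is negative at $M=-1$ and equals $3/2$ at $M=1$. Let $M_*$ be its zero. There $\sigma_0(M)=M$, and so $\rho=1/2$. As $M\to1$ we have $N\to1$, the interval $[M,N]$ shrinks to a point, and both $\sigma_0$ and $\sigma_1$ tend to $\sigma$. Hence $Q_M\to\mathrm{id}$.
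\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{proof}[\bf Proof of Theorem \ref{A}]
With $z=x+iy$, the upper field in (\ref{quad}) is $\dot z=-i(z-\mu+i)^2$. It is smooth on $S^2$, and its only zero lies in $\Sigma^-$. It has the first integral $(x-\mu)/((x-\mu)^2+(y+1)^2)$. Hence the system has a labyrinth of type I with
\[
\sigma_+(x)=\mu+\frac1{x-\mu},\qquad \sigma_-(x)=-\mu+\frac1{x+\mu}.
\]
The folds are $\mu\pm1$ and $-\mu\pm1$, and all are invisible. The sliding segments are the unstable segment $E=(\mu-1,1-\mu)$ and the stable segment $S=\{|x|>1+\mu\}\cup\{\infty\}$. On $\Sigma$,
\[
f^+g^--f^-g^+=4x(x^2-\mu^2-1).
\]
The roots $\pm\sqrt{1+\mu^2}$ are crossing points. So the pseudo-equilibria are $0\in E$ and $\infty\in S$. Both are simple zeros, the second in the coordinate $1/x$. The sliding flow leaves $0$ and approaches $\infty$, so both are pseudo-nodes.

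The map $\sigma_+$ sends $0,\ \infty,\ 1-\mu,\ -1-\mu$ to
\[
\mu-\frac1\mu,\qquad \mu,\qquad \mu+\frac1{1-2\mu},\qquad \mu-\frac1{1+2\mu}.
\]
For $0<\mu<1/2$ these points lie in $E\cup S$ and differ from $0$ and $\infty$. By symmetry, no arc joins two of the six special points. Also, $\sigma_+$ sends the crossing segment $(1-\mu,1+\mu)$ into $S$, and likewise $\sigma_-$ sends the other crossing segment into $S$. An orbit that enters $S$ cannot leave it, because its endpoints are invisible folds. Thus there are no periodic orbits. All these properties are open, which proves (1).

The map $P_\mu=\sigma_-\sigma_+$ is a M\"obius map with determinant $1$ and trace $2-4\mu^2$. Therefore
\[
\rho(P_\mu)=\frac2\pi\arcsin\mu .
\]
By Lemma \ref{lab}, the members of (\ref{quad}) are pairwise non-equivalent. Moreover,
\[
\partial_\mu\sigma_+=1+(\sigma_+-\mu)^2,\qquad \partial_\mu\sigma_-=-1-(\sigma_-+\mu)^2 .
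\]
As tangent vectors to the circle $\Sigma$, these are respectively positive and negative everywhere, including at $\infty$. Since $\sigma_-$ reverses orientation, $\partial_\mu P_\mu$ is nowhere zero.

For a nearby family, $P_\mu$ is a nearby smooth family of diffeomorphisms. So Lemma \ref{circle}(4) applies, and $\rho(P_\mu)$ covers a nondegenerate interval inside $(0,1/2)$. Each $\mu$ with irrational $\rho(P_\mu)$ gives a system that is equivalent to no other member. This proves (2).

For (3), let $E_\mu$ be the unstable sliding segment. Take a strictly decreasing sequence of irrational numbers $r_j$ with limit in the interior of the range of $\rho$. Each $C_j$ is a single point, and Lemma \ref{moduli} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By Lemma \ref{models}(1), choose $0<M_1<M_2<1$ with $\rho(P_{M_1})>\rho(P_{M_2})$. On the disc of radius $3$ consider
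\[
Z^+=\big(-1,\,w_M'(x)\big),\qquad Z^-=\big(1,\,2(x-c)\big),\qquad M\in[M_1,M_2],\quad |c|\le c_0,
\]
with $c_0$ small. The profiles are $w_M$ and $(x-c)^2$, and the arcs over $[-1,1]$ lie inside the disc. The two upper arcs that end at $M$ have their other ends at $a=-1$ and $b=1$. The lower arc from $a$ ends at $2c+1$. So there is a labyrinth exactly when $c=0$, and this equation is regular in $c$. For every nearby family, the labyrinths therefore occur exactly on a smooth curve $C=\{c=c(M)\}$, and their maps are close to $P_M$.

Let $E$ be the sliding segment that ends at the lower fold. For $c=0$ it is $(m_1,0)$, where $m_1=m_1(M)$. Its pseudo-equilibria are the zeros of
\[
w_M'(x)+2x=4x^3-6Mx^2+2M^2x+2M .
\]
This function has positive derivative for $x\le0$. It equals $2m_1<0$ at $m_1$ and $2M>0$ at $0$. Thus $E$ contains exactly one pseudo-equilibrium, which is hyperbolic, and this persists under perturbation.

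On the compact curve $C$, the function $\rho$ is continuous and has different values at the two ends. Lemma \ref{lab} gives a continuum of types. Lemma \ref{moduli} applies to any strictly decreasing sequence of irrational numbers between those two values.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
Restrict $\beta$ to a small closed disc. For $\beta_2=0$ the system has a labyrinth of type I. Indeed, the arcs just outside the grazing cycle are described by (\ref{graze}), and the others persist by (H3). For $\beta_2\neq0$ there is no grazing cycle, and hence no such labyrinth. Thus $C=\{\beta_2=0\}$, and $\sigma_+$ depends continuously on $\beta_1$. By symmetry,
\[
P=G^2,\qquad G(x)=-\sigma_+(x).
\]

The cycle is stable and anticlockwise. So (\ref{graze}) applies with $\lambda<1$ to the right of the fold $\beta_1$. In a fixed neighborhood of $O$, the map $\sigma_+$ therefore decreases the distance to $\beta_1$ on the right and increases it on the left. On both sides this gives
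\begin{equation}\label{G}
G(x)\le x-2\beta_1,\qquad\text{with equality only at }x=\beta_1 .
\end{equation}

At $\beta=0$ the map $G$ has no fixed point other than $O$. Indeed, suppose that $\sigma_+(x)=-x$ with $x\ne0$. If $x=\infty$, this point is a fold of both fields. Otherwise the arc from $x$ to $-x$ and its mirror image form a crossing periodic orbit. Both cases contradict (H3).

Give the circle length one, and lift $G$ so that the lift fixes $O$ at $\beta=0$. By (\ref{G}) and connectedness, at $\beta=0$ its displacement lies in $(-1,0)$ away from $O$. Outside a fixed neighborhood of $O$, this remains true for small $\beta_1$. There are now two cases.
\begin{itemize}
\item If $\beta_1\le0$, the displacement at $x=\beta_1$ is nonnegative. Hence $G$ has a fixed point and $\rho(P)=0$.
\item If $\beta_1>0$, the displacement lies in $(-1,0)$ everywhere, by (\ref{G}). Hence the rotation number of $G$ is nonzero. It tends to $0$ with $\beta_1$.
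\end{itemize}
So $\rho(P)$ is positive for small $\beta_1>0$ and tends to $0$ with $\beta_1$. It takes all sufficiently small positive values in every neighborhood of $\beta=0$. Lemma \ref{lab} gives the first assertion.

Let $E_\beta$ be the sliding segment between the invisible folds. It is symmetric, and by (H4) it contains at least three pseudo-equilibria, all hyperbolic. For small irrational $r_j$ decreasing to $0$, the sets $C_j$ satisfy the hypotheses of Lemma \ref{moduli} and tend to $\{0\}$. The resulting symmetric deformations vanish at $\beta=0$. They are supported away from the figure eight loop, so they keep the meaning of $\beta_1$ and $\beta_2$.
\end{proof}

\section{Proof of Theorem \ref{D}}

Let $H^\pm(x,y;p)$ be the local first integral of $Z^\pm$ with $H^\pm(0,y;p)=y$. Since $H^\pm_y=1+O(x)$ is positive, the functions $W^\pm(x;p)=\pm H^\pm(x,0;p)$ are profiles of $Z^\pm$. They satisfy
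\begin{equation}\label{W}
(W^\pm)'=\mp H^\pm_y\,\frac{g^\pm}{f^\pm},\qquad W^+(x;0)=A^+x^k+\cdots,\qquad W^-(x;0)=A^-x^l+\cdots .
\end{equation}
Consider the derivatives at $x_0$ of $W^+$ of orders $1,\dots,k-1$ and of $W^-$ of orders $1,\dots,l-1$. By (\ref{W}) and genericity, they form local coordinates on the space of $(x_0,p)$.

We first show that the models of Lemma \ref{models} occur in every generic unfolding.

\begin{lm}\label{real}
Let $M$ range over a compact subinterval of $[0,1)$ for type $(4,2)$, or of $(M_*,1)$ for type $(4,4)$. In the latter case, let either field be designated as the first. For small $\varepsilon>0$ there is a parameter $p(M,\varepsilon)$ at which the system has a labyrinth of type II or III, respectively. This parameter is continuous in $M$ and tends to $0$ with $\varepsilon$. In a variable $X=(x-x_0)/\varepsilon$ the labyrinth has $a=-1$, $b=1$ and visible fold $M$. Its circle map tends to $P_M$ or $Q_M$, uniformly in $M$, as $\varepsilon\to0$.
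\end{lm}

\begin{proof}
Put
\[
\widehat W^+(X)=\frac{W^+(x_0+\varepsilon X;p)-W^+(x_0;p)}{A^+\varepsilon^k},
\]
and define $\widehat W^-$ in the same way with $A^-$ and $l$. Let $w^+$ and $w^-$ be monic polynomials of degrees $k$ and $l$ with no constant term. Using the coordinates above, choose $(x_0,p)=O(\varepsilon)$ so that $\widehat W^\pm$ and $w^\pm$ have the same Taylor coefficients at $0$ below the leading degree. By Taylor's formula, $\widehat W^\pm$ extends smoothly to $\varepsilon=0$, where it equals $w^\pm$.

On a profile of degree four impose
\begin{equation}\label{close}
\widehat W'(M)=0,\qquad \widehat W(-1)=\widehat W(M)=\widehat W(1).
\end{equation}
At $\varepsilon=0$ these are three affine equations in the three free coefficients. They are nonsingular, because a polynomial of degree at most three that satisfies them is constant. Their solution is $w_M-w_M(0)$. On a profile of degree two impose $\widehat W(-1)=\widehat W(1)$. At $\varepsilon=0$ this is a nonsingular equation with solution $X^2$.

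For type $(4,4)$, impose (\ref{close}) on the first profile, and the same equations with an unknown $N$ in place of $M$ on the second. Require also that $N$ be the largest critical point of the first profile. At $\varepsilon=0$ this says $N=m_2(M)$, and the Jacobian of the whole system is block triangular and invertible.

In both cases the implicit function theorem gives a solution for small $\varepsilon$. The profiles converge with their derivatives to those of Lemma \ref{models}, up to additive constants. The assertions follow.
\end{proof}

For the rest of the preparation, consider type $(4,4)$ with $f^+(O)f^-(O)<0$. By (\ref{W}), the pseudo-equilibria are the sliding points at which
\begin{equation}\label{pe}
(W^+)'/H^+_y+(W^-)'/H^-_y=0 .
\end{equation}
For $M_*<M<1$ and $\kappa>0$, put $q=w_M'+\kappa w_N'$, where $N=m_2(M)$. Write $m_1=m_1(M)$, $n_1=m_1(N)$ and $n_2=m_2(N)$. Then
\[
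m_1<n_1<M<N<n_2,
\]
and the signs of $w_M'$ and $w_N'$ give
\[
q(m_1)<0,\qquad q(n_1)>0,\qquad q(M)>0,\qquad q(N)=0,\qquad q(n_2)>0 .
\]
The cubic $q$ thus has two roots in $(M,n_2)$, counted with multiplicity. It has exactly one root $e(M,\kappa)$ in $(m_1,n_1)$, and $q'(e)>0$. Since $\partial_\kappa q=w_N'<0$ on that interval, $e(M,\kappa)$ is strictly increasing in $\kappa$.

\begin{lm}\label{comp}
Let $p_j\to0$, and suppose that each $Z_{p_j}$ has a labyrinth of type III with the same irrational value $r$ of $\rho$. Orient each labyrinth as in its definition and rescale $[a,b]$ to $[-1,1]$. Along a subsequence, the first field is the same for all $j$ and the following statements hold.
\begin{itemize}
\item[\rm(1)] The visible folds of the first field tend to some $M\in(M_*,1)$, and the circle maps tend to $Q_M$. In particular, $\rho(Q_M)=r$.
\item[\rm(2)] The sliding segment between the leftmost invisible folds of the two fields contains exactly one pseudo-equilibrium. It tends to $e(M,\kappa)$, where $\kappa=A^-/A^+$ if the first field is $Z^+$, and $\kappa=A^+/A^-$ otherwise.
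\end{itemize}
\end{lm}

\begin{proof}
The tangent points tend to $O$. By (\ref{W}), so do the ends $a_j$ and $b_j$. Let $W$ be the first profile, $A$ its leading coefficient at $p=0$, and $M_j$ its visible fold. Newton's interpolation formula gives
\[
W(x)-W(M_j)=(x-M_j)^2(x-a_j)(x-b_j)\,B_j(x),
\]
where $B_j$ is a divided difference of $W$ of order four. The derivatives of $B_j$ are bounded, and $B_j\to A$ uniformly on $[a_j,b_j]$. Hence a subsequence of the rescaled profiles converges with all derivatives to $w_M$, for some $M\in[-1,1]$. In the same way, the second profiles converge to some $w_N$.

The critical points converge too. The conditions in the definition of type III therefore give $N=m_2(M)$ and $n_1\le M$. So $M\in[M_*,1]$. As in the proof of Lemma \ref{models}, the circle maps tend to $Q_M$, also when $M$ is an endpoint. Since $r$ is irrational, that lemma excludes the endpoints. This proves (1).

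After rescaling and division by a nonzero constant, the left side of (\ref{pe}) tends to $q$ in $C^1$. Statement (2) follows because $e(M,\kappa)$ is the only root of $q$ in $[m_1,n_1]$ and is simple.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
(1) Fix $r\in(0,1/2)$. By Lemma \ref{models}(1), there is $M'<1$ with $\rho(P_{M'})<r<\rho(P_0)$. Apply Lemma \ref{real} on $[0,M']$. For each small $\varepsilon$, the intermediate value theorem gives a parameter $p(M,\varepsilon)$ whose labyrinth has $\rho=r$. These parameters tend to $0$, and the labyrinths shrink to $O$. By Lemma \ref{lab}, different values of $r$ give non-equivalent local phase portraits.

(2) The continuous function $M\mapsto\rho(Q_M)$ takes every value in $(0,1/2)$. It has only countably many local extremum values, since each is its maximum or minimum over an interval with rational endpoints. Fix an irrational $r\in(0,1/2)$ that is not one of them. The set
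\[
F=\{M:\rho(Q_M)=r\}
\]
is a nonempty compact subset of $(M_*,1)$. Define
\[
T(\kappa)=\max_{M\in F}\ \nu_{Q_M}\big([m_1(M),\,e(M,\kappa)]\big).
\]
The maximum exists by Lemma \ref{circle}(2). The point $e(M,\kappa)$ is strictly increasing in $\kappa$, and $\nu_{Q_M}$ is positive on intervals by Lemma \ref{lab}. Hence $T$ is strictly increasing. Note that $r$ and $T$ do not depend on the unfolding.

Given a generic unfolding $Z$, let $C$ be the set of small parameters at which there is a labyrinth of type III with $\rho=r$. For $p\in C$, let $\vartheta(p)$ be the invariant measure of the interval from the leftmost invisible fold of the first field to the pseudo-equilibrium of Lemma \ref{comp}(2). By Lemma \ref{lab}, both membership in $C$ and the value of $\vartheta$ are determined by the topological type of $Z_p$. Therefore
\[
L(Z)=\limsup_{p\to0,\ p\in C}\vartheta(p)
\]
is an invariant of the germ. We claim that
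\begin{equation}\label{L}
L(Z)=\max\{T(A^+/A^-),\,T(A^-/A^+)\}.
\end{equation}

Lemmas \ref{comp} and \ref{circle}(2) give the inequality $\le$. For the converse, take $M\in F$ and designate either field as the first. By the choice of $r$, every neighborhood of $M$ contains points where $\rho(Q_\cdot)>r$ and points where $\rho(Q_\cdot)<r$. Lemma \ref{real} and the intermediate value theorem give $M_j\to M$ and $\varepsilon_j\to0$ with $p(M_j,\varepsilon_j)\in C$. Along this sequence, $\vartheta$ tends to $\nu_{Q_M}([m_1(M),e(M,\kappa)])$ with the corresponding $\kappa$. This proves (\ref{L}).

Since $T$ is strictly increasing, (\ref{L}) says that $L(Z)=T\big(\max\{A^+/A^-,A^-/A^+\}\big)$, and $L(Z)$ determines this maximum.
\end{proof}

\section{Example}

We show that (H1)--(H4) can be satisfied. In polar coordinates $(\varrho,\varphi)$ on an auxiliary plane, take a smooth vector field that equals
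\[
\dot\varphi=1,\qquad \dot\varrho=1-\varrho\qquad\text{for }\varrho\ge1/2 .
\]
Identify the disc $\varrho\le2-\cos\varphi$ with $\overline{\Sigma^+}\subset S^2$ by an orientation preserving diffeomorphism that is given on the boundary by $x=\tan(\varphi/2)$. Extend the resulting field smoothly to $S^2$, call it $Z_0^+$, and define $Z_0^-$ by symmetry. The circle $\varrho=1$ is a limit cycle with multiplier $e^{-2\pi}$, and it touches $\Sigma$ at the fold $O$. So (H1) and (H2) hold.

Between this cycle and $\Sigma$ we have the first integral $(\varrho-1)e^\varphi$, with $0<\varphi<2\pi$. On $\Sigma$ it equals
\[
U(\varphi)=e^\varphi(1-\cos\varphi).
\]
This function vanishes at $0$ and $2\pi$. Its only critical point between them is a nondegenerate maximum at $3\pi/2$. Hence $x=-1$ is an invisible regular-fold, and all arcs outside the cycle have both ends on $\Sigma$. A crossing periodic orbit would give a fixed point of $G^2$ other than $O$. Since $G$ fixes $O$ and preserves orientation, this would be a fixed point of $G$, that is, an arc joining $\varphi$ to $2\pi-\varphi$. But $U(\varphi)=U(2\pi-\varphi)$ only for $\varphi=\pi$. Thus (H3) holds.

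The segment $E$ between the invisible folds is $\pi/2<\varphi<3\pi/2$. Use the longitude $\varphi$ and the latitude $\eta$ as coordinates near $E$, so that the symmetry is $(\varphi,\eta)\mapsto(2\pi-\varphi,-\eta)$. Then $\Delta$ is odd about $\varphi=\pi$ and tends to infinity at both ends of $E$.

Let $\omega$ be a smooth function supported near a compact part of $E$. Push $Z_0^+$ forward by the time-one map of $\eta\,\omega\,\partial_\varphi$, and make the mirror change in $Z_0^-$. As in (\ref{shear}), this preserves the ends of all arcs and adds $\omega(\varphi,0)-\omega(2\pi-\varphi,0)$ to $\Delta$. Every odd function with compact support in $E$ has this form. We can therefore arrange that $\Delta$ has exactly three zeros in $E$, all simple. Then (H4) holds as well.

Translations of $Z_0^+$ near $\Gamma_0$, with their mirror images, give an unfolding in which $\beta_1$ and $\beta_2$ vary independently. Theorem \ref{C} applies to it and to all nearby symmetric unfoldings.

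\end{document}
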